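\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Boltzmann Meets Ewald: Near-Minimal Surrogates for Black Hole Echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If black hole horizons reflect gravitational waves with a Boltzmann factor, a merger is followed by echoes separated by a long delay $t_d$. Conklin and Afshordi modelled this signal as a numerically calibrated sum of Lorentzian lines. We construct a surrogate with no fitted coefficients, bound its error, and prove that its size is close to the smallest possible. The model keeps the first $n$ echo pulses and replaces all later ones by $N$ lines. At long delay its residual is proportional to the exponential integral $E_1(2\pi b\,nN/t_d)$, where $b$ is set by the horizon temperature and the angular momentum barrier. A fixed accuracy therefore costs of order $\sqrt{t_d}$ terms, and of order $\sqrt{t_d\ln t_d}$ terms give mismatch $O(t_d^{-2})$. By contrast, Lorentzians with a common start time must number of order $t_d$, however they are fitted, and we find their exact limiting error. Asymptotically, no combination of short bursts and separately delayed Lorentzians can undercut our count by more than a factor $\sqrt8$. The results hold for any spin and source that satisfy three stated conditions of regularity and damping. We illustrate the formulas with the parameters of GW190521.
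\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves can test whether a black hole absorbs everything that reaches it. If it does not, radiation from a merger is trapped between the near-horizon region and the angular momentum barrier, and escapes as a sequence of echoes \cite{Cardoso,Abyss}. The GWTC-4.0 searches found no such signal \cite{LVK}. Turning a search into a constraint on a particular theory calls for templates whose error is under control.

Oshita, Wang and Afshordi proposed that a quantum horizon reflects with a Boltzmann factor in the horizon frame frequency \cite{OWA}. Such a wall is a perfect mirror at the superradiance frequency and absorbs increasingly on either side. The resulting signal combines short, broadband early echoes with long-lived, narrow resonances \cite{WOA}.

Templates have mostly followed one of these two features. The first kind sums the pulses of the geometric optics expansion \cite{Mark,ALA}, and the second sums spectral lines \cite{CHR,WOA}. Conklin and Afshordi \cite{CA} developed the second kind into a surrogate for Boltzmann echoes. They fitted the line separations, amplitudes and widths to numerical spectra, halved the widths and amplitudes to improve the agreement, and reported overlaps of 97\% and 99\% for two wall temperatures.

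The line description has since been refined. Wu et al.\ \cite{Wu} used the Lorentzian phase to improve searches for long-lived modes. Rosato et al.\ \cite{Rosato} computed excitation factors and proposed a template in which cavity modes take over from the black hole ringdown after one delay. Zhang and Ren \cite{ZR} determined when each mode expansion of the Green function applies. Kaminaga \cite{Kaminaga} located the poles rigorously, to $O(t_d^{-2})$, in windows where the reflectivity is analytic. That condition fails for the Boltzmann factor exactly where the echoes are loudest. To our knowledge, no earlier work bounds the error of a finite surrogate for Boltzmann echoes or determines how many terms one needs.

In this paper we do both. Let $\Lambda=t_d/b$ be the ratio of the echo delay to the broadening of a pulse in one round trip. Let $\xi$ fix the tolerated residual through $\E E_1(\xi)$, where $b$ and $\E$ are defined in Eq.~\eqref{eq:b}. As $\Lambda\to\infty$, the numbers of terms needed are as follows.
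\begin{center}
\begin{tabular}{lll}
\hline
Model & Number of terms & \\
\hline
Lorentzians with one start time, best possible fit\quad & of order $\Lambda$ & Theorem~\ref{th:common}\\
The surrogate of this paper & $(1+o(1))\sqrt{2\xi\Lambda/\pi}$ & Theorem~\ref{th:model}\\
Any bursts and separately delayed Lorentzians & at least $(1-o(1))\sqrt{\xi\Lambda/4\pi}$\quad & Theorem~\ref{th:stag}\\
Separately delayed Lorentzians alone & of order $\sqrt\Lambda$ & Theorem~\ref{th:stag}\\
\hline
\end{tabular}
\end{center}

Several ideas are borrowed. Mixing early wavefronts with late resonances is an established method in transient scattering \cite{HF,FH}, and balancing two dual sums goes back at least to Ewald \cite{Ewald}. Hankel operators are a standard source of lower bounds for rational approximation, including that of delay systems \cite{GLP,BCQ}. We combine them with the Bessel inequality argument of Li and Yau \cite{LiYau}. What is new here is the error law for Boltzmann echoes and the matching lower bounds.

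Section~\ref{sec:setup} defines the signal and the measure of error. Section~\ref{sec:model} constructs the surrogate and proves its accuracy, and Section~\ref{sec:opt} proves the lower bounds. Section~\ref{sec:gw} evaluates the formulas for GW190521. Three supporting arguments are given in the appendix.

\section{Setup}\label{sec:setup}

We use the signal model of Ref.~\cite{CA}, in units where the remnant mass is one. Let $k=\omega-\omega_0$, where $\omega_0$ is the superradiance frequency. One round trip in the cavity multiplies a wave by
\begin{equation}
P(k)=R_{\rm BH}(k)\,e^{-|k|/(2\alpha T_{\rm H})}\,e^{ikt_d}.
\end{equation}
Here $T_{\rm H}$ is the Hawking temperature, $\alpha$ rescales the wall temperature, and $R_{\rm BH}$ is the flux-normalized reflection coefficient of the barrier. Any constant phase of the wall is absorbed in $R_{\rm BH}$. The echo spectrum is
\begin{equation}
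\psi(k)=F(k)\,\frac{P}{1-P}
\end{equation}
in a compact analysis band $B$ with $0$ in its interior, and zero outside $B$. The factor $F$ is the whitened spectrum of the prompt signal. For the source chosen in Ref.~\cite{CA}, this is the general relativistic waveform. We call $FP^m$, restricted to $B$, the $m$th \emph{pulse}. The signal left after removing $n$ pulses is
\begin{equation}
G_n=F\,\frac{P^{n+1}}{1-P},\qquad G_0=\psi .
\end{equation}

\subsection{Assumptions and Notation}

We assume the following.
\begin{itemize}
\item[(A1)] $F$ and $R_{\rm BH}$ are analytic near $B$, $R_{\rm BH}$ has no zero on $B$, and $F(0)\neq0$.
\item[(A2)] $|P(k)|\le e^{-\beta|k|}$ on $B$ for some $\beta>0$.
\item[(A3)] $R_{\rm BH}(0)=e^{i\phi}$ with $0<\phi<2\pi$.
\end{itemize}
A waveform of finite duration, whitened by a filter of finite length, has an entire spectrum $F$. Condition (A2) says that absorption at the wall outweighs superradiance. It is a quantitative form of the stability condition used in Ref.~\cite{CA} and examined numerically in Refs.~\cite{WOA,OTA}. The barrier always has $|R_{\rm BH}(0)|=1$, so (A3) excludes only $P(0)=1$, for which $\psi$ has infinite energy.

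Write $P=e^{iu}$, where
\begin{equation}
u(k)=\phi+kt_d+ig_\pm(k),\qquad
g_\pm(k)=\pm\frac{k}{2\alpha T_{\rm H}}-\ln\frac{R_{\rm BH}(k)}{R_{\rm BH}(0)}\qquad(\pm\,\mathrm{Re}\,k\ge0).
\end{equation}
This continues $P$ off the real axis, with a cut along $\mathrm{Re}\,k=0$. For real $k$ we set $u=\Phi+i\gamma$, so that $\gamma\ge\beta|k|$. Define real numbers $b_\pm$ and $\delta$ by $g_\pm'(0)=\pm b_\pm-i\delta$. Then $b_\pm\ge\beta$, and we put
\begin{equation}\label{eq:b}
\frac1b=\frac1{2b_+}+\frac1{2b_-},\qquad \Lambda=\frac{t_d}{b},\qquad \E=\frac{|F(0)|^2}{2\pi b}.
\end{equation}
If the slope of $|R_{\rm BH}|$ is neglected, $b=1/(2\alpha T_{\rm H})$.

Throughout, $F$, $R_{\rm BH}$, $\alpha T_{\rm H}$ and $B$ are fixed and $t_d$ is sufficiently large. Positive constants $c,C$ may depend on these data and on an auxiliary parameter $\eta$, but not on $t_d$ or on the numbers of terms. Echo indices are at most $2t_d^{2/3}$ unless stated otherwise.

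The phase $\Phi$ increases at the rate $t_d+O(1)$. The points $l_j$ with $\Phi(l_j)=2\pi j$ are the \emph{resonances}, and we write $\gamma_j=\gamma(l_j)$. The points where $\Phi$ is an odd multiple of $\pi$ are the \emph{antiresonances}. They divide $B$ into \emph{cells} containing one resonance each, and two end pieces of length $O(1/t_d)$.

\subsection{Lines and Residuals}

We use one symbol for a signal and its spectrum, and drop the carrier $e^{-i\omega_0t}$:
\begin{equation}
f(t)=\frac1{2\pi}\int f(k)e^{-ikt}dk,\qquad \|f\|^2=\int|f(t)|^2dt=\frac1{2\pi}\int|f(k)|^2dk .
\end{equation}
A subscript on the norm restricts the time integral. The indicator $1_U$ of a frequency set $U$ multiplies the spectrum. A \emph{line} with start time $s$ is a damped sinusoid, whose spectrum is a Lorentzian:
\begin{equation}
a\,\theta(t-s)\,e^{-iz(t-s)}\quad\longleftrightarrow\quad\frac{ia\,e^{iks}}{k-z},\qquad \mathrm{Im}\,z<0 .
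\end{equation}
The surrogate of Ref.~\cite{CA} is a sum of lines with a common start time.

The \emph{residual} of a model $L$ is $\|\psi-L\|^2$. It is the squared signal-to-noise ratio of the modelling error, the usual criterion for waveform accuracy \cite{LOB}. We define the mismatch as one minus the squared overlap,
\begin{equation}
\mathcal M=1-\frac{|\langle\psi,L\rangle|^2}{\|\psi\|^2\|L\|^2}=\min_{a\in\mathbb C}\frac{\|\psi-aL\|^2}{\|\psi\|^2}.
\end{equation}

\section{The Model}\label{sec:model}

Choose a number of pulses $n$ and an interval $U=[x_-,x_+]\subset B$ whose endpoints $x_-<0<x_+$ are antiresonances. Let $N$ be the number of resonances in $U$, and let $z_j$ solve $u(z_j)=2\pi j$. The surrogate is
\begin{equation}\label{eq:model}
\psi_{n,U}=\sum_{m=1}^nFP^m+\theta\big(t-(n+\tfrac12)t_d\big)\,Q_U(t),\qquad
Q_U(t)=\sum_{l_j\in U}\frac{F(z_j)}{u'(z_j)}\,e^{-iz_jt}.
\end{equation}
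It has $n+N$ terms. The reason for this form is that after $n$ round trips only frequencies $|k|\lesssim1/(nb)$ survive, and that range holds only of order $\Lambda/n$ resonances.

\begin{theorem}\label{th:model}
Let $1\le n\le t_d^{2/3}$.

(a) With $x=\min|x_\pm|$,
\begin{equation}\label{eq:bound}
\|\psi-\psi_{n,U}\|^2\le C\left(\frac{e^{-2\beta nx}}{nx}+\frac{n^2}{t_d^3}\right).
\end{equation}

(b) Fix $\xi>0$ and take $x_\pm=\pm\xi/(2nb_\pm)+O(1/t_d)$. As $t_d$ and $n$ tend to infinity,
\begin{equation}\label{eq:law}
\frac{2\pi nN}{\Lambda}\to\xi,\qquad
\|\psi-\psi_{n,U}\|^2\to\E\,E_1(\xi),\qquad E_1(\xi)=\int_\xi^\infty\frac{e^{-y}}{y}\,dy .
\end{equation}
\end{theorem}

The limiting residual depends only on the product $nN$. The cheapest choice is therefore $n\simeq N$, which gives
\begin{equation}\label{eq:count}
n+N=(1+o(1))\sqrt{2\xi\Lambda/\pi}.
\end{equation}
For higher accuracy, take $n=\lceil\sqrt{t_d\ln t_d}\,\rceil$ and $x_\pm=\pm n/(\beta t_d)+O(1/t_d)$. Then Eq.~\eqref{eq:bound}, together with Eq.~\eqref{eq:energy} below, gives $\mathcal M=O(t_d^{-2})$ with $O(\sqrt{t_d\ln t_d})$ terms.

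The next three subsections derive the ingredients of the model, and the fourth proves the theorem.

\subsection{Location and Width}

Let $\phi_0=\frac12\min(\phi,2\pi-\phi)$. By (A1) there are $\rho,A>0$ such that $F$ and $g_\pm$ are analytic near the rectangle $B+i[-\rho,\rho]$, with $|g_\pm'|\le A$ there and $A\rho\le\phi_0$. On either side of the cut,
\begin{equation}\label{eq:key}
|u(x+iy)-u(x)-iyt_d|\le A|y| .
\end{equation}
On a vertical line through an antiresonance or through $0$, it follows that $\mathrm{Re}\,u$ stays at least $\phi_0$ away from $2\pi\mathbb Z$. On the top edge $\mathrm{Im}\,u\ge1$, and on the bottom edge $\mathrm{Im}\,u\le-1$. On all these segments,
\begin{equation}\label{eq:den}
|1-P|\ge c\max(1,|P|).
\end{equation}

Cut the rectangle along these vertical lines, and consider the pieces lying between two of them. On each piece $u$ is injective, because $|u'-t_d|\le A$. The function $u-2\pi j$ winds once around the piece containing $l_j$, and its real part does not vanish on any other piece. Each cell therefore contributes exactly one zero $z_j$ of $1-P$, and that zero is simple. By Eq.~\eqref{eq:key}, $\mathrm{Im}\,u>0$ for $y\ge0$ except at the origin, so $\mathrm{Im}\,z_j<0$.

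Since $u(l_j)=2\pi j+i\gamma_j$, we have $|z_j-l_j|\le\gamma_j/(t_d-A)$. Taylor's theorem then gives
\begin{equation}\label{eq:poles}
z_j=l_j-\frac{i\gamma_j}{\Phi'(l_j)+i\gamma'(l_j)}+O\!\left(\frac{\gamma_j^2}{t_d^3}\right).
\end{equation}
This expression uses only data at real frequencies, and it replaces the fits for separation and width. Its leading order is well known \cite{WOA,CA,Wu}, and one zero per cell was proved for analytic windows in Ref.~\cite{Kaminaga}. We need the version above because it holds up to the cut.

\subsection{Amplitude and Phase}

The coefficients in $Q_U$ are residues. The following lemma bounds what they leave out, including the contribution of the cut.

\begin{lemma}\label{lem:contour}
Let $U\subset B$ be any interval whose endpoints are antiresonances, and let $x$ be the smaller of their absolute values. Fix $0<\eta\le\frac12$. For $n\ge0$ and $(n+\eta)t_d\le s\le(n+1-\eta)t_d$,
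\begin{align}
\|1_UG_n-\theta(t-s)Q_U\|&\le C\big[e^{-\beta nx}t_d^{-1/2}+(n+1)t_d^{-3/2}\big],\label{eq:contour}\\
\|G_n-\theta(t-s)\psi\|&\le Ct_d^{-1/2}.\label{eq:sep}
\end{align}
\end{lemma}

\begin{proof}
Put $\tilde G(z)=e^{-izs}G_n(z)$ and $y=\mathrm{Im}\,z$. Wherever Eq.~\eqref{eq:den} holds, $|\tilde G|$ is at most $Ce^{ys}|P|^{n+1}$ and also at most $Ce^{ys}|P|^n$. Use the first bound for $y\ge0$ and the second for $y<0$. With Eq.~\eqref{eq:key} and $(n+1)A\le\eta t_d/2$, this gives
\begin{equation}\label{eq:decay}
|\tilde G(z)|\le C\,e^{-n\gamma(\mathrm{Re}\,z)}\,e^{-\eta t_d|y|/2}.
\end{equation}

Let $\Gamma$ be the boundary of $U+i[-\rho,\rho]$, including both sides of the cut if the cut crosses this rectangle. The residue of $\tilde G$ at $z_j$ is $iF(z_j)e^{-iz_js}/u'(z_j)$. For almost every real $k$, Cauchy's theorem gives
\begin{equation}
1_U(k)\tilde G(k)-\sum_{l_j\in U}\frac{iF(z_j)e^{-iz_js}}{u'(z_j)(k-z_j)}=\frac1{2\pi i}\int_\Gamma\frac{\tilde G(z)}{z-k}\,dz .
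\end{equation}
The left side, multiplied by $e^{iks}$, is the spectrum of $1_UG_n-\theta(t-s)Q_U$. As a function of $k$, $1/(z-k)$ has norm $(2|y|)^{-1/2}$, so Minkowski's inequality bounds the right side segment by segment. By Eq.~\eqref{eq:decay}, the outer vertical sides contribute at most $Ce^{-\beta nx}t_d^{-1/2}$. The horizontal sides contribute at most $Ce^{-\eta\rho t_d/2}$.

The two sides of the cut contribute through the jump of $\tilde G$. To bound the jump, replace the sign $\pm$ in $g_\pm$ by $\lambda\in[-1,1]$. The result is a convex combination of $g_+$ and $g_-$, so Eqs.~\eqref{eq:key}, \eqref{eq:den} and \eqref{eq:decay} still hold at $z=iy$. Moreover,
\begin{equation}
\partial_\lambda\tilde G=-\frac{iy}{2\alpha T_{\rm H}}\left(n+\frac1{1-P}\right)\tilde G .
\end{equation}
The jump is thus at most $C(n+1)|y|e^{-\eta t_d|y|/2}$. Its integral against $|y|^{-1/2}$ is at most $C(n+1)t_d^{-3/2}$, which proves Eq.~\eqref{eq:contour}.

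Now take $U$ as large as possible. The two end pieces have length $O(1/t_d)$, and $|G_n|\le C$ on them. Hence $\|G_n-\theta(t-s)Q_U\|\le Ct_d^{-1/2}$. The case $n=0$ gives $\|\psi-\theta(t-\eta t_d)Q_U\|\le Ct_d^{-1/2}$ with the same $Q_U$. Restricting the latter to $t>s$ and comparing the two proves Eq.~\eqref{eq:sep}.
\end{proof}

At leading order, a line switched on at time $s$ has amplitude $|F(l_j)|\,|P(l_j)|^{s/t_d}/t_d$. The rule $|FP|/t_d$ of Refs.~\cite{CA,Wu} is the value for $s=t_d$, in the middle of the first echo. Lemma~\ref{lem:contour} instead places the switch in a quiet interval between two echoes.

\subsection{Energy}

Averaging $|G_n|^2$ over the phase of $P$ gives the smoothed power
\begin{equation}\label{eq:W}
W_n(k)=\frac{|F|^2|P|^{2n+2}}{1-|P|^2}=\sum_{m>n}|FP^m|^2\le C\,\frac{e^{-2\beta n|k|}}{|k|},
\end{equation}
which does not depend on $t_d$. The energy in a cell is determined by $W_n$, however narrow the resonance is.

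\begin{lemma}\label{lem:cell}
For $0\le n\le t_d$, on the cell containing $l_j$,
\begin{equation}
\frac1{2\pi}\int_{\rm cell}|G_n|^2dk=\frac{W_n(l_j)}{t_d}+O\!\left(\frac{(n+1)\,e^{-2\beta n|l_j|}}{t_d^2\,|l_j|}\right).
\end{equation}
\end{lemma}

\begin{proof}
Use the variable $v=\Phi-2\pi j\in[-\pi,\pi]$, for which $dk=(1+O(1/t_d))\,dv/t_d$. Since $\gamma$ is Lipschitz, $\gamma=\gamma_j+O(|v|/t_d)$. Since also $|1-e^{iv-\gamma_j}|\ge c|v|$,
\begin{equation}\label{eq:shape}
|1-P|=|1-e^{iv-\gamma_j}|\,(1+O(1/t_d)).
\end{equation}
The numerator of $|G_n|^2$ is $e^{-(2n+2)\gamma_j}[\,|F(l_j)|^2+O((n+1)/t_d)]$. The result follows from $\int_{-\pi}^{\pi}|1-e^{iv-\gamma_j}|^{-2}dv=2\pi/(1-e^{-2\gamma_j})$.
\end{proof}

We have $W_0=|F(0)|^2/(2b_\pm|k|)+O(1)$ and $l_j=(2\pi j-\phi)(1+O(1/t_d))/t_d$. Summing over cells gives
\begin{equation}\label{eq:energy}
\|\psi\|^2=\frac1{t_d}\sum_jW_0(l_j)+O\!\left(\frac{\ln t_d}{t_d}\right)=\E\ln\Lambda+O(1).
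\end{equation}
The same harmonic sum shows that $\|G_n\|\to\infty$ whenever $n=o(t_d)$. A truncated pulse series with no lines therefore needs of order $t_d$ terms to reach a fixed residual.

\subsection{Accuracy}

\begin{proof}[Proof of Theorem~\ref{th:model}]
With $s=(n+\frac12)t_d$,
\begin{equation}\label{eq:split}
\psi-\psi_{n,U}=1_{B\setminus U}G_n+\big[1_UG_n-\theta(t-s)Q_U\big].
\end{equation}
Resonances are at least $c/t_d$ apart. By Lemma~\ref{lem:cell} and Eq.~\eqref{eq:W}, the squared norm of the first term is at most
\begin{equation}
\frac{C}{xt_d}\sum_{r\ge0}e^{-2\beta n(x+cr/t_d)}\le C\,\frac{e^{-2\beta nx}}{nx},
\end{equation}
a bound that also covers the end pieces. Lemma~\ref{lem:contour} bounds the bracket. Since $nx\le Ct_d$, part (a) follows.

For (b), $2\pi N=\Phi(x_+)-\Phi(x_-)=(1+o(1))\,\xi t_d/(nb)$, which is the first limit. The bracket in Eq.~\eqref{eq:split} is $O(t_d^{-1/2})$. By Lemma~\ref{lem:cell}, the residual is then $t_d^{-1}\sum_{l_j\notin U}W_n(l_j)+o(1)$. The points $\kappa_j=nl_j$ have spacing $(1+o(1))\,2\pi n/t_d$, which tends to zero. Locally uniformly for $\kappa\ne0$,
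\begin{equation}\label{eq:scale}
\frac1nW_n(\kappa/n)\to|F(0)|^2\,\frac{e^{-2b_\pm|\kappa|}}{2b_\pm|\kappa|},
\end{equation}
and the left side is dominated by $Ce^{-2\beta|\kappa|}/|\kappa|$. The sum is therefore a Riemann sum over the region $2b_\pm|\kappa|>\xi$, with limit
\[
\frac{|F(0)|^2}{2\pi}\sum_\pm\frac{E_1(\xi)}{2b_\pm}=\E E_1(\xi).\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:opt}

A fitted model need not put its lines at the quasinormal frequencies. It could use broad lines, or clusters of lines with large cancelling amplitudes. The bounds in this section allow all such choices.

\subsection{What $N$ Exponentials Can Capture}

The basic fact is that $N$ exponentials, running for a time $\tau$ before and after a signal, can capture a bandwidth of at most $2\pi N/\tau$ from it.

\begin{lemma}\label{lem:hankel}
Let $f\in L^2(\mathbb R)$, let $I=(s,s')$ with $s'\le\infty$, and let $0<2\tau<s'-s$. Suppose that on $I$ the function $L$ is a linear combination of $N$ exponentials. Then
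\begin{equation}\label{eq:hankel}
\|f-L\|_I^2+\|f\|^2_{\mathbb R\setminus(s+\tau,\,s'-\tau)}\ge\frac1{2\pi}\int|f(k)|^2\,(1-q(k))\,dk
\end{equation}
for some $q$ with $0\le q\le1$ and $\int q\,dk\le2\pi N/\tau$, whose Fourier transform is supported in $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
Define two operators from $L^2(0,\tau)$ to $L^2(\mathbb R)$. The operator $H$ has kernel $\tau^{-1/2}f(t+\sigma)$, where $t\in\mathbb R$ and $0<\sigma<\tau$. The operator $X$ has kernel $\tau^{-1/2}L(t+\sigma)$ for $s<t<s'-\tau$, and zero for other $t$. Each exponential factorizes in $t$ and $\sigma$, so $X$ has rank at most $N$. Integrating over the two ranges of $t$ shows that the squared Hilbert--Schmidt norm $\|H-X\|^2_{\rm HS}$ is at most the left side of Eq.~\eqref{eq:hankel}.

Let $\{e_r\}$ be an orthonormal basis of $(\ker X)^\perp$. It has at most $N$ elements. Restricting $H-X$ to $\ker X$ gives
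\begin{equation}
\|H-X\|_{\rm HS}^2\ge\|H\|_{\rm HS}^2-\sum_r\|He_r\|^2 .
\end{equation}
Here $\|H\|_{\rm HS}=\|f\|$. The spectrum of $He_r$ is $\tau^{-1/2}f(k)\hat e_r(k)$, with $\hat e_r(k)=\int_0^\tau e_r(\sigma)e^{-ik\sigma}d\sigma$. So Eq.~\eqref{eq:hankel} holds with $q=\tau^{-1}\sum_r|\hat e_r|^2$. Bessel's inequality gives $q\le1$, and Parseval's identity gives $\int q\le2\pi N/\tau$. The Fourier transform of $q$ is a sum of autocorrelations of functions on $(0,\tau)$, so it has the stated support.
\end{proof}

\subsection{A Common Start Time}

For $\nu>0$, define
\begin{equation}\label{eq:D}
D_n(\nu)=\min\left\{\frac1{2\pi}\int_BW_n\,(1-q)\,dk\;:\;0\le q\le1,\ \int q\,dk\le\nu\right\}.
\end{equation}
By the bathtub principle \cite{LL}, the minimum is attained when $q$ is the indicator of a set $\{W_n>\mu\}$. Thus $D_n(\nu)$ is the power left after the loudest bandwidth $\nu$ has been removed. It is finite, nonincreasing and convex, hence continuous. It diverges as $\nu\to0$, because $W_n$ is not integrable at $k=0$.

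\begin{theorem}\label{th:common}
(a) Fix $0<\nu<|B|$. Among sums of at most $\nu t_d/2\pi$ lines with a common start time, with that time and all poles and amplitudes free, the infimum of the residual tends to $D_1(\nu)$.

(b) Let $n\to\infty$ with $n\le t_d^{2/3}$ and $2\pi nN/\Lambda\to\xi>0$. Any model that is a combination of $N$ exponentials for $t>(n+\frac12)t_d$ has residual at least $\E E_1(\xi)-o(1)$, whatever it does earlier.

(c) Let $w$ be a fixed filter with $c\le|w|\le C$ on $B$. For any sum $L$ of $N\ge1$ lines with a common start time, $\int_B|\psi-wL|^2dk\ge c\ln(t_d/N)-C$.
\end{theorem}

Part (a) shows that of order $t_d$ lines with a common start time are necessary and sufficient for a fixed residual. Part (b) shows that refitting the lines of Eq.~\eqref{eq:model} cannot improve the limit \eqref{eq:law}. Part (c) extends the linear lower bound to templates that are whitened and bandpassed after summation, as in Ref.~\cite{CA}. Our square-root count also holds in that convention: apply Theorem~\ref{th:model} to the unwhitened spectrum, and then filter.

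\begin{proof}
We first derive a bound used in both (a) and (b). Fix $0<\eta<\frac12$, and let $n\ge1$ with $nN=O(t_d)$. Suppose $L$ is a combination of $N$ exponentials for $t>s=(n+\eta)t_d$. Apply Lemma~\ref{lem:hankel} with $f=G_n$, $s'=\infty$ and $\tau=(1-2\eta)t_d$. By Eq.~\eqref{eq:sep}, both $\|G_n\|_{t<s+\tau}$ and $\|G_n-\psi\|_{t>s}$ are $O(t_d^{-1/2})$.

On the right side of Eq.~\eqref{eq:hankel}, discard the region $|k|<\eta/n$, which amounts to setting $q=1$ there. Appendix~\ref{app:osc} shows that replacing $|G_n|^2$ by $W_n$ in the remaining integral changes it by $o(1)$. That integral is bounded, by Eq.~\eqref{eq:W}. Hence, uniformly in $L$,
\begin{equation}\label{eq:conv}
\|\psi-L\|^2_{t>s}\ge D_n\!\left(\frac{2\pi N}{(1-2\eta)t_d}+\frac{2\eta}{n}\right)-o(1).
\end{equation}

(a) Let $n\ge1$ be the least integer for which the start time is at most $(n+\eta)t_d$. If $n\ge2$, the model vanishes before $(n-1+\eta)t_d$. For bounded $n$, Eq.~\eqref{eq:sep} shows that the energy it misses there is
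\begin{equation}
\Big\|\sum_{m=1}^{n-1}FP^m\Big\|^2+o(1)=\sum_{m=1}^{n-1}\|FP^m\|^2+o(1),
\end{equation}
since the cross terms vanish by the Riemann--Lebesgue lemma. The series $\sum_m\|FP^m\|^2=\int_BW_0\,dk/2\pi$ diverges. For start times beyond a fixed number of echoes, the missed energy therefore already exceeds $D_1(\nu)$, and we may assume that $n$ is bounded.

Put $\nu'=\nu/(1-2\eta)+2\eta$ and add Eq.~\eqref{eq:conv}. Up to $o(1)$, the residual is at least
\begin{equation}
\sum_{m=1}^{n-1}\|FP^m\|^2+D_n(\nu')\ge\sum_{m=2}^{n}\|FP^m\|^2+D_n(\nu')\ge D_1(\nu').
\end{equation}
The last step uses $W_1=W_n+\sum_{m=2}^n|FP^m|^2$. Letting $\eta\to0$ gives the lower bound. Appendix~\ref{app:attain} shows that it is attained.

(b) For any $\mu\ge0$ and $0\le q\le1$, we have $W_n(1-q)\ge\min(W_n,\mu)-\mu q$. Suppose $nb\nu\to\zeta>0$, and take $\mu=n|F(0)|^2e^{-\zeta}/\zeta$. Equation~\eqref{eq:scale} and Fatou's lemma give
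\begin{equation}
\liminf D_n(\nu)\ge\E\int_0^\infty\min\left(\frac{e^{-y}}y,\frac{e^{-\zeta}}\zeta\right)dy-\E e^{-\zeta}=\E E_1(\zeta).
\end{equation}
Apply Eq.~\eqref{eq:conv} with $n+1$ in place of $n$. This corresponds to $\zeta=\xi/(1-2\eta)+2\eta b$. Now let $\eta\to0$.

(c) The function $|L(k)|^2$ is rational of degree at most $2N$ and has no real poles. So $|L|$ is monotone on all but at most $4N$ cells. Consider a cell on which it is monotone, inside a small fixed neighbourhood of $k=0$. By Eq.~\eqref{eq:shape}, $|\psi/w|\ge c_1/\gamma_j$ for $|v|\le\gamma_j$, and $|\psi/w|\le C$ for $|v|\ge\pi/2$.

If $|L(l_j)|\le c_1/(2\gamma_j)$, the same inequality holds on one whole side of $l_j$. The error $|\psi/w-L|$ is then at least $c_1/(2\gamma_j)$ on a $v$-interval of length $\gamma_j$. Otherwise $|L|>c_1/(2\gamma_j)$ on one whole side. Since $\gamma_j$ is small, the error is then at least $c_1/(4\gamma_j)$ on a $v$-interval of length $\pi/2$. In either case the cell contributes at least $c/(t_d\gamma_j)\ge c/(|j|+1)$. Summing over $|j|\le ct_d$, with at most $4N$ omissions, proves the claim.
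\end{proof}

\subsection{Separate Start Times}

Conklin and Afshordi raised the possibility that different modes begin at different times \cite{CA}. We now allow this. Divide time into the windows $I_m=((m-\frac12)t_d,(m+\frac12)t_d)$. Call any square-integrable function supported in one window a \emph{burst}, and count it as a single term regardless of its shape. By Eq.~\eqref{eq:sep}, the sum of the $n$ pulses in our model is within $O(t_d^{-1/2})$ of a sum of $n$ bursts.

\begin{theorem}\label{th:stag}
(a) Let $4\pi\NN^2/\Lambda\to\zeta>0$. Any sum of at most $\NN$ terms, each a burst or a line with its own start time, has residual at least $\E E_1(\zeta)-o(1)$.

(b) For every $D>0$ there is a sum of at most $C_D\sqrt{t_d}$ lines, with separate start times and no bursts, whose residual is at most $D$.
\end{theorem}

By (a), a residual of $\E E_1(\xi)$ requires at least $(1-o(1))\sqrt{\xi\Lambda/4\pi}$ terms. The count \eqref{eq:count} exceeds this by the factor $\sqrt8$ for every $\xi$. By (b), the square-root scaling does not depend on counting a whole pulse as one term.

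\begin{proof}
Late pulses take a Lorentzian shape in time, as Wang, Oshita and Afshordi found for constant $R_{\rm BH}$ \cite{WOA}. We need this fact with an error estimate. For all real $k$, let
\begin{equation}
p_m(k)=F(0)\exp\big[im\phi+imk(t_d+\delta)-mb_\pm|k|\big].
\end{equation}
Then $\|p_m\|^2=\E/m$, and
\begin{equation}\label{eq:p}
p_m(t)=\frac{e^{im\phi}}{m}\,p\!\left(\frac{t-mt_d}{m}\right),\qquad
p(y)=\frac{F(0)\,(b_++b_-)}{2\pi\,[b_++i(y-\delta)]\,[b_--i(y-\delta)]}.
\end{equation}
Taylor's theorem and (A2) give $|FP^m-p_m|\le C(|k|+mk^2)e^{-m\beta|k|}$ on $B$. The norm of $p_m$ outside $B$ is exponentially small in $m$. So $\|FP^m-p_m\|\le Cm^{-3/2}$. Using $FP^m=G_{m-1}-G_m$ and Eq.~\eqref{eq:sep}, we obtain
\begin{equation}\label{eq:window}
\|\psi-p_m\|_{I_m}\le C\big(t_d^{-1/2}+m^{-3/2}\big).
\end{equation}

Call a window clean if it contains no burst and no start time. All but at most $\NN$ windows are clean, and on a clean window the model $L$ is a combination of at most $\NN$ exponentials. Apply Lemma~\ref{lem:hankel} there with $f=p_m$ and $\tau=(\frac12-\eta)t_d$, and put $\nu=2\pi\NN/\tau$.

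By Eq.~\eqref{eq:p}, the second term on the left of Eq.~\eqref{eq:hankel} is at most $Cm^2/t_d^3$. The right side is smallest when $q$ is the indicator of $[-b\nu/(2b_-),\,b\nu/(2b_+)]$, in which case it equals $(\E/m)e^{-mb\nu}$. With Eq.~\eqref{eq:window},
\begin{equation}
\|\psi-L\|^2_{I_m}\ge\frac{\E}{m}\,e^{-mb\nu}-C\big(m^{-2}+(mt_d)^{-1/2}\big).
\end{equation}
Sum over the clean windows with $t_d^{1/4}<m\le t_d^{2/3}$. The error terms total $o(1)$. The main term decreases with $m$, so its sum is at least
\begin{equation}
\sum_{t_d^{1/4}+\NN<m\le t_d^{2/3}}\frac{\E}{m}\,e^{-mb\nu}\;\longrightarrow\;\E E_1\!\left(\frac{\zeta}{1-2\eta}\right).
\end{equation}
Letting $\eta\to0$ proves (a). Part (b) is proved in Appendix~\ref{app:lines}.
\end{proof}

\section{GW190521}\label{sec:gw}

To indicate the size of the gain, we take the reference values used in Ref.~\cite{CA} for this event: spin $0.7$ and $t_d=900$, so that $T_{\rm H}=0.0332$. For this illustration only, we set $F$ constant and $R_{\rm BH}=-1$, as in Ref.~\cite{WOA}, and neglect the band edges. Then $\Lambda=59.7\,\alpha$, and Eqs.~\eqref{eq:energy} and \eqref{eq:D} become
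\begin{equation}\label{eq:flat}
\|\psi\|^2\simeq\E\sum_{m\ge1}\frac{2\pi/\Lambda}{\sinh(2\pi m/\Lambda)}\simeq\E\left(\ln\frac\Lambda\pi+\gamma_{\rm E}\right),\qquad
D_n\!\left(\frac{2\pi N}{t_d}\right)=\E\sum_{m>n}\frac{e^{-2\pi mN/\Lambda}}{m},
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. The total energy is $3.52\,\E$ for $\alpha=1$ and $4.21\,\E$ for $\alpha=2$.

By Eq.~\eqref{eq:split} and Lemmas~\ref{lem:contour} and \ref{lem:cell}, the leading-order residual of our model with symmetric $U$ is $D_n$. By Theorem~\ref{th:common}, that of the best model with a common start time is $D_1$. At equal numbers of terms, the resulting mismatches are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
\ $\alpha$\ &\ Terms\ &\ Best common start time\ &\ This model, $n=N$\ \\
\hline
1 & 8 & $3.8\times10^{-2}$ & $1.6\times10^{-2}$\\
1 & 12 & $1.4\times10^{-2}$ & $9\times10^{-4}$\\
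2 & 12 & $5.4\times10^{-2}$ & $1.1\times10^{-2}$\\
2 & 16 & $3.1\times10^{-2}$ & $1.5\times10^{-3}$\\
\hline
\end{tabular}
\end{center}
These entries are values of the asymptotic formulas \eqref{eq:flat}, and are not certified bounds at $t_d=900$. The third column omits the extra lines needed to build the first echo. The fourth omits the contribution of the cut, which eventually dominates as terms are added.

\section{Conclusions}

We have given a surrogate for Boltzmann echoes in which every location, width, amplitude and phase is derived from the source and the barrier. Its residual obeys the bound \eqref{eq:bound} and tends to $\E E_1(2\pi nN/\Lambda)$. In this limit the spin, wall temperature, source and detector enter only through $\E$ and $\Lambda$. The model needs of order $\sqrt{t_d}$ terms, whereas a truncated pulse series or any Lorentzian sum with one start time needs of order $t_d$. Its size is asymptotically within a factor $\sqrt8$ of the minimum over all combinations of bursts and delayed lines. The saving should matter most in searches that leave an amplitude or phase free in each term.

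The analysis has limits. We have not evaluated the constant in Eq.~\eqref{eq:bound} or closed the factor $\sqrt8$. As in Ref.~\cite{CA}, the wall sits at a fixed position, so the logarithmic phase of the dissipative model in Ref.~\cite{OWA} is not covered. We have analysed no detector data, and the results neither support nor contradict the echo energy reported for GW190521 in Ref.~\cite{CA}.

\appendix

\section{Averaging over the Comb}\label{app:osc}

Let $B_x=\{k\in B:|k|\ge x\}$. The Poisson kernel identity gives
\begin{equation}
|G_n|^2-W_n=W_n\sum_{r\ge1}\big(P^r+\bar P^r\big).
\end{equation}
From $W_n=|F|^2\sum_{m>n}e^{-2m\gamma}$ we have $W_n\le C/|k|$ and $|W_n'|\le C/k^2$, uniformly in $n$. For $|\sigma|\le\tau=(1-2\eta)t_d$, the exponent of $P^re^{-ik\sigma}=e^{i(ru-k\sigma)}$ satisfies $|ru'-\sigma|\ge r\eta t_d$ and $|ru''|\le Cr$. One integration by parts on each component of $B_x$ gives
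\begin{equation}
\left|\int_{B_x}W_nP^re^{-ik\sigma}dk\right|\le\frac{Ce^{-r\beta x}}{r\,x\,t_d}.
\end{equation}
The terms with $\bar P^r$ follow by conjugation. The sum over $r$ is at most $C\ln(2+1/x)/(xt_d)$.

Write the function $q$ of Lemma~\ref{lem:hankel} as $q(k)=\int_{-\tau}^\tau\check q(\sigma)e^{-ik\sigma}d\sigma$. Since $q^2\le q$, Parseval's identity gives $\int|\check q|^2\le N/\tau$. The Cauchy--Schwarz inequality then gives $\int|\check q|\le\sqrt{2N}$. Therefore
\begin{equation}
\left|\int_{B_x}\big(|G_n|^2-W_n\big)(1-q)\,dk\right|\le C\big(1+\sqrt{2N}\big)\frac{\ln(2+1/x)}{x\,t_d}.
\end{equation}
For $x=\eta/n$ and $nN=O(t_d)$, this is $O(\sqrt{n/t_d}\,\ln(n+2))$. It tends to zero because $n\le2t_d^{2/3}$.

\section{Attaining the Bound for a Common Start Time}\label{app:attain}

Fix $0<\nu''<\nu$ and $\epsilon>0$. Let $V=\{W_1>\mu\}$ be the optimal set for $D_1(\nu'')$. It contains a neighbourhood of $0$, and it is a finite union of intervals because $W_1$ is analytic on each side of $0$. Move its endpoints inward to the nearest antiresonances to obtain a set $U$. This set holds at most $\nu''t_d/2\pi+O(1)$ resonances, and Lemma~\ref{lem:contour} applies to each of its components. Decompose
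\begin{equation}
\psi=1_UG_0+1_{B\setminus U}FP+1_{B\setminus U}G_1 .
\end{equation}
Up to $o(1)$ in norm, $1_UFP$ and $1_{B\setminus U}FP$ are fixed square-integrable functions translated by $t_d$. Choose a fixed $\Delta$ so large that each has norm at most $\epsilon+o(1)$ before the start time $s=t_d-\Delta$.

After $s$, the first term equals $Q_U$ up to $o(1)$, by Lemma~\ref{lem:contour} with $n=0$. Before $s$, write it as $1_UFP+1_UG_1$. Its norm there is at most $\epsilon+o(1)$, by Lemma~\ref{lem:contour} with $n=1$.

The second term is within $2\epsilon+o(1)$ of a sum of lines starting at $s$, because damped exponentials span a dense subspace of $L^2(0,\infty)$. The number of these lines does not depend on $t_d$.

We omit the third term. Its squared norm tends to $D_1(\nu'')$ by Lemma~\ref{lem:cell}.

For large $t_d$, the resulting model has at most $\nu t_d/2\pi$ lines, and its error has norm at most $\sqrt{D_1(\nu'')}+3\epsilon+o(1)$. Letting $\epsilon\to0$ and $\nu''\to\nu$ completes the proof of Theorem~\ref{th:common}(a).

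\section{A Model Made Only of Lines}\label{app:lines}

Take $n=\lceil\sqrt{t_d}\,\rceil$ and choose $U$ as in Theorem~\ref{th:model}(b), with $\E E_1(\xi)\le D/2$. For $t>(n+\frac12)t_d$, keep the $O(\sqrt{t_d})$ lines of Eq.~\eqref{eq:model}. By Theorem~\ref{th:model}(b) and Eq.~\eqref{eq:sep}, the residual there is at most $D/2+o(1)$. The signal before $t_d/2$ has norm $o(1)$.

In the windows $I_1,\dots,I_n$ we use step functions. A compactly supported step function with $J$ jumps, multiplied by $e^{-\epsilon t}$, is a sum of $J$ lines. This sum tends to the step function in norm as $\epsilon\to0$. It therefore suffices to count jumps.

The profile $p$ in Eq.~\eqref{eq:p} has $p'\in L^2$ and $p=O(y^{-2})$. Replace it by its averages on $J$ equal subintervals of $[-\sqrt J,\sqrt J]$, and by zero elsewhere. By the Poincar\'e inequality, the squared error is at most $C/J$. After rescaling, $J_m$ steps approximate $p_m$ with squared error at most $C/(mJ_m)$.

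Fix $m_0$ and $J$, and take $J_m=\lceil J\sqrt{n/m}\,\rceil$ for $m_0<m\le n$. Each approximant has half-width $m\sqrt{J_m}\le n\sqrt{2J}$, so it lies inside $I_m$. By Eq.~\eqref{eq:window}, the total residual in these windows is at most
\begin{equation}
C\sum_{m_0<m\le n}\left(\frac1{t_d}+\frac1{m^3}+\frac1{J\sqrt{nm}}\right)\le C\left(\frac n{t_d}+\frac1{m_0^2}+\frac1J\right).
\end{equation}
This is below $D/8$ for large fixed $m_0$ and $J$. The number of jumps is $\sum_m(J_m+1)\le2(J+1)n$.

The first $m_0$ pulses are fixed functions up to translation. By Eq.~\eqref{eq:sep}, a bounded number of further jumps brings the residual in their windows below $D/8$. The whole model then has $O(\sqrt{t_d})$ lines and residual at most $D$, which proves Theorem~\ref{th:stag}(b).

\end{document}
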